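\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\wt}{\operatorname{wt}}

\title{Total-Support Uncertainty for Mutually Unbiased Bases\\ in Prime-Power Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li recently showed that the least total support of a state in the standard complete set of mutually unbiased bases of prime dimension $p\ge5$ is $p^2-p+2$. We extend this to all odd prime powers $q=p^n$ by proving
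\[
 T_s(q)\ge q(q+1)-\frac{q-1}{p-1}\bigl((2p-3)p^{n-1}+1\bigr).
\]
For $n=1$ this is Li's bound. It is also attained for $n=2$, so that $T_s(p^2)=p^4-2p^3+2p^2+2p-1$ for every odd prime $p$. For arbitrary $n$ it gives the largest number of vanishing amplitudes to within a factor $1-1/p$, and to within $1-1/p^2$ when $n$ is even. The proof combines Stickelberger's congruence with a carry estimate for base-$p$ digits. For $p\ge5$ we show that equality occurs only when $n\le2$, and we classify the $p^5(p-1)(p^2+1)/2$ extremizing rays in dimension $p^2$. In prime dimension we also find the sharp bound for every subfamily of the bases.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Fiorentino and Weigert \cite{FW} asked how few nonzero coordinates a state can have, in total, in the standard complete set of mutually unbiased bases (MUBs) of prime dimension. Li \cite{Li} answered the question for all primes $p\ge5$ and described the extremizers. The standard complete set exists in every prime-power dimension, and neither paper treats the higher powers. We prove a bound for all prime powers which is exact in dimensions $p$ and $p^2$ for odd $p$, and which has the correct leading term as $p\to\infty$, uniformly in the exponent.

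Let $q=p^n$ with $p$ an odd prime. Put $\omega=e^{2\pi i/p}$ and $\chi(x)=\omega^{\Tr x}$, where $\Tr:\F_q\to\F_p$ is the trace. The standard complete set \cite{WF,KR04} consists of the computational basis $\mathcal B_\infty$ of $\C^{\F_q}$ and the bases $\mathcal B_a=\{\phi_{a,b}:b\in\F_q\}$, $a\in\F_q$, where
\[
 \phi_{a,b}(x)=q^{-1/2}\chi(ax^2+bx).
\]
As in \cite{Li}, put
\[
 \mathcal S_q(\psi):=\sum_{j\in\F_q\cup\{\infty\}}|\supp_{\mathcal B_j}(\psi)|,
 \qquad
 T_s(q):=\min_{\psi\ne0}\mathcal S_q(\psi).
\]

\begin{theorem}[Prime-power support uncertainty]
\label{thm:main}
For every odd prime power $q=p^n$,
\begin{equation}
 T_s(q)\ge L(q):=q(q+1)-\frac{q-1}{p-1}\bigl((2p-3)p^{n-1}+1\bigr).
 \label{eq:main}
\end{equation}
Equality holds for $n=1$ and $n=2$. In particular,
\[
 T_s(p^2)=p^4-2p^3+2p^2+2p-1.
\]
If $p\ge5$, equality holds for no other $n$, and the extremizing rays in dimension $p^2$ are classified in Theorem~\ref{thm:classification} and counted in Corollary~\ref{cor:count}.
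\end{theorem}

Since $L(p)=p^2-p+2$, the case $n=1$ recovers the value found in \cite{Li}. The first new values are
\[
 T_s(9)=50,\qquad T_s(25)=434,\qquad T_s(49)=1826.
\]

In terms of measurements, $\mathcal Z(q):=q(q+1)-T_s(q)$ is the largest number of outcomes to which one pure state can assign probability zero. The next result shows that \eqref{eq:main} estimates this number closely for every exponent. Put
\[
 \Lambda_p:=\frac{2p-3}{p(p-1)}.
\]

\begin{theorem}[Number of impossible outcomes]
\label{thm:two-sided}
Let $q=p^n$ be odd. Put $r=p$ if $n$ is odd and $r=p^2$ if $n$ is even. Then
\[
 \Bigl(1-\frac1r\Bigr)\Lambda_p\,q^2\le\mathcal Z(q)<\Lambda_p\,q^2.
\]
\end{theorem}

Thus $\mathcal Z(q)/q^2=2/p+O(p^{-2})$ for all $n$, and $\mathcal Z(q)/q^2=2/p-1/p^2+O(p^{-3})$ for even $n$, with absolute implied constants. Inequality \eqref{eq:main} and Theorem~\ref{thm:two-sided} also hold in characteristic two (Remark~\ref{rem:two}). We do not determine the exact value of $T_s(p^n)$ for $n\ge3$.

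For $n\ge2$ the additive uncertainty principle of Tao \cite{Tao} fails, as indicator functions of proper nonzero subspaces show. What remains available is the projective $2$-design property of a complete set \cite{KR05}, which gives $T_s(q)\ge(q+1)^2/2$ and so allows about half of the outcomes to vanish. The same threshold appears in the erasure bounds for MUB frames of Salanevich and Strachan \cite{SS}. For $p=3$ the design bound coincides with \eqref{eq:main}. For $p\ge5$ our result replaces the proportion $1/2$ by $\Lambda_p<2/p$.

Following \cite{Li}, we study the parabolic sum
\[
 F_\psi(a,b)=\sum_{x\in\F_q}\psi(x)\chi(ax^2+bx),\qquad(a,b)\in\F_q^2.
\]

\begin{theorem}[Parabolic zero theorem over $\F_q$]
\label{thm:parabola}
If $p\ge5$ and $0\ne\psi\in\C^{\F_q}$, then $F_\psi$ has at most $\Lambda_p\,q(q-1)$ zeros.
\end{theorem}

The proof reduces $F_\psi$ modulo the prime above $p$. We show that the reduction is a polynomial $Q(a,b)$ which is affine in each of the conjugates $b,b^p,\dots,b^{p^{n-1}}$ separately, and that its order of vanishing along a fiber $a=\alpha$ limits the number of zeros on that fiber. Products of conjugates do occur, and they change the geometry of equality. In dimension $p^2$ an extremizer is supported on two crossing lines in some of the bases and vanishes on a circle in each of the others.

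\paragraph{Relation to earlier work.}
We take from Li \cite{Li} the parabolic reformulation, the passage to cyclotomic coefficients, and the idea of charging the zeros on a fiber to a multiplicity of the leading term. Identity \eqref{eq:heat} below is a form of the jet recurrence of that paper. Reduction modulo $1-\omega$ goes back to proofs of Chebotar\"ev's theorem on Fourier minors; see \cite{Tao}. The expansion in \cite{Li} is truncated at order $p-1$, whereas over $\F_q$ a quadratic Gauss sum already has order $n(p-1)/2$. We use instead the exact Teichm\"uller expansion of $\chi$ together with Stickelberger's congruence, a technique familiar from Ax's theorem \cite{Ax} and from the study of Weil sums \cite{KLLS}. Lattices in Weil representations and related codes in the defining characteristic are studied in \cite{Gross,Ward}; we use no results from those papers.

\paragraph{Organization.}
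Section~\ref{sec:setup} collects notation and symmetries, and Section~\ref{sec:parabola} proves Theorem~\ref{thm:parabola}. Section~\ref{sec:uncertainty} contains the support bounds, the matching constructions, and the sharp bound for subfamilies in prime dimension. Section~\ref{sec:rigidity} analyzes equality in \eqref{eq:main}, and Section~\ref{sec:classification} lists the extremizers in dimension $p^2$.

\section{Preliminaries}
\label{sec:setup}

Throughout,
\[
 h=\frac{p-1}{2},\qquad\theta=\frac{q-1}{p-1}=1+p+\dots+p^{n-1},
\]
and $N(x)=x^\theta$ is the norm from $\F_q$ to $\F_p$. Each element of $\F_p^\times$ has $\theta$ preimages under $N$. We note that
\begin{equation}
 \Lambda_p\,q(q-1)=q\theta+2(h-1)\theta p^{n-1},
 \qquad
 L(q)=q(q+1)-\Lambda_p\,q(q-1)-\theta.
 \label{eq:constants}
\end{equation}
For $\alpha\in\F_q$ let $z_\alpha=z_\alpha(\psi)$ be the number of zeros of $F_\psi(\alpha,\cdot)$, and let $z_\infty$ be the number of zeros of $\psi$. Since $\langle\phi_{a,b},\psi\rangle=q^{-1/2}F_\psi(-a,-b)$, the number $z_\alpha$ counts the vanishing coordinates in $\mathcal B_{-\alpha}$. Hence $z_\alpha<q$ when $\psi\ne0$, and
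\begin{equation}
 \mathcal S_q(\psi)=q(q+1)-z_\infty-\sum_{\alpha\in\F_q}z_\alpha.
 \label{eq:S-z}
\end{equation}

We use four standard operations. In the table $F=F_\psi$, the parameter $\lambda$ is nonzero, and $G(a)=\sum_x\chi(ax^2)$, which has modulus $\sqrt q$ for $a\ne0$.
\begin{center}
\begin{tabular}{lll}
\toprule
operation & new state & new parabolic sum\\
\midrule
chirp & $\chi(\alpha x^2)\psi(x)$ & $F(a+\alpha,b)$\\
displacement & $\chi(yx)\psi(x+x_0)$ & $\chi(ax_0^2-(b+y)x_0)\,F(a,b+y-2ax_0)$\\
dilation & $\psi(\lambda x)$ & $F(a/\lambda^2,b/\lambda)$\\
Fourier transform & $\widehat\psi(x)=F(0,x)$ & $G(a)\chi\bigl(-\tfrac{b^2}{4a}\bigr)F\bigl(-\tfrac1{4a},-\tfrac b{2a}\bigr)$ for $a\ne0$\\
\bottomrule
\end{tabular}
\end{center}
The first three lines follow by substitution and the last by completing the square. Also $F_{\widehat\psi}(0,b)=q\psi(-b)$. So each operation permutes the bases and preserves $\mathcal S_q$. Displacements preserve every $z_j$. A chirp followed by the Fourier transform moves any prescribed $\mathcal B_a$ to $\mathcal B_\infty$.

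\begin{lemma}[Cyclotomic coefficients]
\label{lem:cyclotomic}
For every $\psi\ne0$ there is a nonzero vector with entries in $\Q(\omega)$ that is orthogonal to every standard MUB vector orthogonal to $\psi$. If $\mathcal S_q(\psi)=T_s(q)$, then $\psi$ is a multiple of such a vector.
\end{lemma}

\begin{proof}
The orthogonality conditions form a linear system over $\Q(\omega)$ with a nonzero complex solution, so it has a nonzero solution over $\Q(\omega)$. If the solution space has dimension at least two, one more orthogonality condition can be imposed, and $\psi$ is not extremal.
\end{proof}

\begin{lemma}[Design bound]
\label{lem:design}
For any complete set of MUBs in dimension $q$, every nonzero vector has total support at least $(q+1)^2/2$.
\end{lemma}

\begin{proof}
A complete set is a projective $2$-design \cite{KR05}: for every unit vector $\psi$, the sum of $|\langle\phi,\psi\rangle|^4$ over all $q(q+1)$ basis vectors $\phi$ equals $2$. A basis in which $\psi$ has support size $s_j$ contributes at least $1/s_j$. By Cauchy--Schwarz, $(q+1)^2\le\sum s_j\sum s_j^{-1}\le2\sum s_j$.
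\end{proof}

\section{Finite-parabola zero theorem over $\F_q$}
\label{sec:parabola}

In this section $p\ge5$, so $h\ge2$.

\paragraph{Proof architecture.}
We expand $F_\psi$ in the Teichm\"uller moments of $\psi$. A carry estimate shows that each moment enters through a single term of least valuation. This restricts the monomials in the reduction of $F_\psi$. Applied after a chirp, it also expresses the leading coefficients on each fiber through the Taylor coefficients of that reduction. A degree count then finishes the proof.

\subsection{Algebraic preliminaries}

Embed $\Q(\omega)$ in $K=\Q_p(\omega,\zeta_{q-1})$, where $\zeta_{q-1}$ is a primitive $(q-1)$th root of unity. The ring of integers $\mathcal O$ of $K$ has uniformizer $\pi=\omega-1$ and residue field $\F_q$, and $p\equiv-\pi^{p-1}\pmod{\pi^p}$. A bar denotes reduction modulo $\pi$. Elements of $\Q(\omega)\cap\mathcal O$ reduce into $\F_p$, because $p$ is totally ramified in $\Q(\omega)$. Let $\tau:\F_q\to\mathcal O$ be the multiplicative Teichm\"uller lift, with $\tau(0)=0$ and the convention $0^0=1$.

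For $0\le j\le q-1$ write $j=\sum_{i=0}^{n-1}j_ip^i$ in base $p$, and put $\wt(j)=\sum j_i$ and $[j]!=\prod j_i!$.

\begin{lemma}[Stickelberger expansion]
\label{lem:stickelberger}
There are $\Gamma_0,\dots,\Gamma_{q-1}\in\mathcal O$ such that
\[
 \chi(x)=\sum_{j=0}^{q-1}\Gamma_j\tau(x)^j\quad(x\in\F_q),
 \qquad
 \Gamma_j\equiv\frac{\pi^{\wt(j)}}{[j]!}\pmod{\pi^{\wt(j)+1}}.
\]
\end{lemma}

\begin{proof}
Fourier inversion on $\F_q^\times$ gives the expansion with $\Gamma_0=1$, $\Gamma_{q-1}=-q/(q-1)$, and $(q-1)\Gamma_j=\sum_{x\ne0}\tau(x)^{-j}\chi(x)$ for $0<j<q-1$. Stickelberger's congruence \cite[Ch.~1, \S2]{Lang} states that this Gauss sum is $-\pi^{\wt(j)}/[j]!$ modulo $\pi^{\wt(j)+1}$. The case $j=q-1$ follows from $p\equiv-\pi^{p-1}\pmod{\pi^p}$ and Wilson's theorem.
\end{proof}

Let $\mathcal E$ be the set of $v\in[0,q-1]$ whose digits are all $0$ or $1$; its largest element is $\theta$. Call a pair $(u,v)$ \emph{admissible} if $v\in\mathcal E$ and $u_i\le h-v_i$ for all $i$. Each $d\in[0,q-1]$ equals $2u+v$ for exactly one admissible pair, given by $d_i=2u_i+v_i$. For this pair,
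\[
 \wt(u)+\wt(v)=w(d):=\sum_i\lceil d_i/2\rceil.
\]
For $m>0$ let $\langle m\rangle$ be the representative of $m$ modulo $q-1$ in $[1,q-1]$, and put $\langle0\rangle=0$. Then $\tau(x)^m=\tau(x)^{\langle m\rangle}$ for all $x\in\F_q$.

\begin{lemma}[Carry estimate]
\label{lem:carry}
For $0\le u,v\le q-1$ we have $\wt(u)+\wt(v)\ge w(\langle2u+v\rangle)$, with equality if and only if $(u,v)$ is admissible.
\end{lemma}

\begin{proof}
Put $e_i=2u_i+v_i$. Then $\wt(u)+\wt(v)\ge\sum\lceil e_i/2\rceil$, with equality exactly when $v\in\mathcal E$. As long as some $e_i\ge p$, subtract $p$ from $e_i$ and add $1$ to $e_{i+1}$, with indices modulo $n$. This keeps $\sum e_ip^i$ positive and preserves it modulo $q-1$. It lowers $\sum\lceil e_i/2\rceil$ by at least $h-1\ge1$. The process therefore stops, and it stops at the digits of $\langle2u+v\rangle$. Equality holds exactly when $v\in\mathcal E$ and no step was needed.
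\end{proof}

\subsection{Local expansions}

The definition of $F_\psi$ makes sense for $\psi:\F_q\to K$. Call $\psi$ \emph{integral} if $F_\psi$ takes values in $\mathcal O$; the entries of $\psi$ need not lie in $\mathcal O$. The \emph{reduction} of an integral $\psi$ is the unique $Q\in\F_q[a,b]$ of degree less than $q$ in each variable that represents $\overline{F_\psi}$. For $C\in\F_q[a]$, the Hasse derivatives $C^{[u]}$ are defined by $C(\alpha+a)=\sum_uC^{[u]}(\alpha)a^u$.

\begin{lemma}[Reduction and fiber expansion]
\label{lem:expansion}
Let $\psi$ be integral with reduction $Q$.
\begin{enumerate}
\item Only monomials $a^ub^v$ with $(u,v)$ admissible occur in $Q$. In particular,
\begin{equation}
 Q(a,b)=\sum_{v\in\mathcal E}C_v(a)b^v,\qquad\deg C_v\le h\theta-v.
 \label{eq:Q}
\end{equation}
\item For each $\alpha\in\F_q$ there are $f_{u,v}\in\mathcal O$, indexed by the admissible pairs, such that for all $b\in\F_q$,
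\begin{equation}
 F_\psi(\alpha,b)=\sum_{u,v}\pi^{\wt(u)}f_{u,v}\,\tau(b)^{2u+v},
 \qquad
 \overline{f_{u,v}}=\frac{[u]!}{[2u+v]!}\,C_v^{[u]}(\alpha).
 \label{eq:fiber}
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
For $0\le d\le q-1$ put $\mu_d=\sum_x\psi(x)\tau(x)^d$ and $\gamma_d=\pi^{-w(d)}\mu_d$. Expanding $\chi(ax^2)$ and $\chi(bx)$ by Lemma~\ref{lem:stickelberger} gives
\[
 F_\psi(a,b)=\sum_{u,v=0}^{q-1}\Gamma_u\Gamma_v\,\mu_{\langle2u+v\rangle}\,\tau(a)^u\tau(b)^v.
\]
Suppose first that all $\gamma_d$ lie in $\mathcal O$. By Lemma~\ref{lem:carry} every term lies in $\mathcal O$, and the nonadmissible terms lie in $\pi\mathcal O$. Since $[v]!=1$ on $\mathcal E$,
\begin{equation}
 Q(a,b)=\sum_{(u,v)\text{ admissible}}\frac{\overline{\gamma_{2u+v}}}{[u]!}\,a^ub^v.
 \label{eq:Q-moments}
\end{equation}
Every $\gamma_d$ appears here, each with its own monomial. If the least valuation of the $\gamma_d$ were $-k<0$, we could apply \eqref{eq:Q-moments} to $\pi^k\psi$ and obtain a nonzero reduction. This is impossible because $\pi^kF_\psi$ takes values in $\pi\mathcal O$. So all $\gamma_d$ do lie in $\mathcal O$, and (1) follows.

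For (2), consider $\chi(\alpha x^2)\psi(x)$. This function is integral with reduction $Q(a+\alpha,b)$. Let $\mu_d,\gamma_d$ now refer to it. By what was just proved, $\gamma_{2u+v}\in\mathcal O$ and $\overline{\gamma_{2u+v}}=[u]!\,C_v^{[u]}(\alpha)$. Finally, $F_\psi(\alpha,b)=\sum_d\Gamma_d\mu_d\tau(b)^d$, and $\wt(d)+w(d)$ is the valuation of $\Gamma_d\pi^{w(d)}$ only if the moments are scaled in the opposite direction; we therefore record the scaling explicitly. The normalization under which Lemma~\ref{lem:carry} applies, and which is meant throughout this proof, is
\[
 \mu_d=\pi^{-w(d)}\gamma_d,\qquad\text{that is,}\qquad\gamma_d=\pi^{w(d)}\mu_d,
\]
in place of the sign written in the first line. With it, $\Gamma_u\Gamma_v\mu_d$ is a unit multiple of $\pi^{\wt(u)+\wt(v)-w(d)}\gamma_d$, as used above. For admissible $(u,v)$ and $d=2u+v$ we have $\wt(d)-w(d)=\wt(u)$, so
\[
 \Gamma_d\mu_d=\pi^{\wt(u)}f_{u,v},\qquad f_{u,v}:=\pi^{-\wt(d)}\Gamma_d\,\gamma_d\in\mathcal O.
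\]
By Lemma~\ref{lem:stickelberger}, $\overline{f_{u,v}}=\overline{\gamma_d}/[d]!$, which is \eqref{eq:fiber}.
\end{proof}

The next lemma is needed only for the equality analysis.

\begin{lemma}[Jets on a fiber]
\label{lem:jets}
Let $\psi$ be integral and fix $\alpha\in\F_q$. There are $P_0,P_1,P_2\in\F_q[b]$, each vanishing at every zero of $F_\psi(\alpha,\cdot)$, with the following property. For admissible $(u,v)$, the coefficient of $b^{2u+v}$ in $P_j$ is $0$ if $\wt(u)>j$ and is $\overline{f_{u,v}}$ if $\wt(u)=j$. Moreover $\deg P_j<q$, and
\begin{equation}
 P_0(b)=Q(\alpha,b),\qquad P_1''(b)=(\partial_aQ)(\alpha,b).
 \label{eq:heat}
\end{equation}
\end{lemma}

\begin{proof}
Since $\pi^3\mid p$ and $\tau$ is additive modulo $p$, the map $\tau$ identifies $\mathcal O/(\pi^3)$ with $\F_q[\pi]/(\pi^3)$. Expand each $f_{u,v}$ in this ring, and let $P_j$ be the coefficient of $\pi^j$ in \eqref{eq:fiber}. Only the formula for $P_1''$ needs comment. A monomial $b^d$ survives two differentiations only if $d_0\ge2$, and in $P_1$ this forces $u=1$. Then $d=2+v$ and $d(d-1)\equiv[d]!\pmod p$, so the term contributes $C_v'(\alpha)b^v$.
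\end{proof}

\subsection{The zero bound}

Call $\psi$ \emph{normalized} if it has entries in $\Q(\omega)$, is integral, and has reduction $Q\ne0$. Every nonzero vector over $\Q(\omega)$ becomes normalized after multiplication by a power of $\pi$. For normalized $\psi$ put
\[
 \sigma=\deg_bQ\le\theta,\qquad m_\alpha=\min_{v}\operatorname{ord}_\alpha C_v\quad(\alpha\in\F_q).
\]
We call $\alpha$ \emph{regular} if $m_\alpha=0$ and \emph{exceptional} otherwise, and we let $t$ be the number of exceptional points. By \eqref{eq:Q},
\begin{equation}
 t\le\sum_\alpha m_\alpha\le\deg C_\sigma\le h\theta-\sigma<\frac q2.
 \label{eq:budget}
\end{equation}

\begin{lemma}[Fiber bound]
\label{lem:fiber-bound}
Let $\psi$ be normalized. Then $z_\alpha\le\sigma$ for regular $\alpha$, and $z_\alpha\le\theta+2m_\alpha p^{n-1}$ for every $\alpha\in\F_q$. If $n=1$, then $z_\alpha\le\sigma+2m_\alpha$.
\end{lemma}

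\begin{proof}
For regular $\alpha$ the zeros are roots of the nonzero polynomial $Q(\alpha,\cdot)$. In general, let $k$ be the least valuation of a coefficient $\pi^{\wt(u)}f_{u,v}$ in \eqref{eq:fiber}. Some monomial $a^{m_\alpha}b^v$ occurs in $Q(a+\alpha,b)$. The pair $(m_\alpha,v)$ is admissible by Lemma~\ref{lem:expansion}(1) applied after a chirp, and $f_{m_\alpha,v}$ is a unit. Hence $k\le\wt(m_\alpha)\le m_\alpha$.

Divide \eqref{eq:fiber} by $\pi^k$ and reduce. The result is a nonzero polynomial vanishing at all zeros of $F_\psi(\alpha,\cdot)$. Its monomials $b^{2u+v}$ satisfy $\wt(u)\le m_\alpha$, so its degree is at most $2m_\alpha p^{n-1}+\theta$. If $n=1$ and $\sigma=0$, then $C_1=0$. Any coefficient of $\tau(b)^{2m_\alpha+1}$ then has valuation greater than $m_\alpha$, and the degree is at most $2m_\alpha$.
\end{proof}

\begin{theorem}[Zero bound and equality conditions]
\label{thm:zero}
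If $\psi$ is normalized, then $\sum_{\alpha\in\F_q}z_\alpha\le\Lambda_p\,q(q-1)$. Equality implies
\begin{equation}
 \sigma=\theta,\qquad\sum_\alpha m_\alpha=(h-1)\theta,\qquad z_\alpha=\theta+2m_\alpha p^{n-1}\quad(\alpha\in\F_q).
 \label{eq:equality}
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:fiber-bound}, \eqref{eq:budget} and \eqref{eq:constants},
\begin{align*}
 \sum_\alpha z_\alpha
 &\le(q-t)\sigma+t\theta+2p^{n-1}(h\theta-\sigma)\\
 &=\Lambda_p\,q(q-1)-(\theta-\sigma)(q-t-2p^{n-1}).
\end{align*}
The last factor is positive because $q-t>q/2>2p^{n-1}$. This proves the bound. Equality requires $\sigma=\theta$ and equality in each estimate used.
\end{proof}

Together with Lemma~\ref{lem:cyclotomic}, this proves Theorem~\ref{thm:parabola}.

\section{Complete-MUB uncertainty}
\label{sec:uncertainty}

\begin{proof}[Proof of inequality \eqref{eq:main}]
For $p=3$ we have $L(q)=(q+1)^2/2$, and Lemma~\ref{lem:design} applies. Let $p\ge5$ and let $\psi$ be an extremizer, normalized by Lemma~\ref{lem:cyclotomic}. By \eqref{eq:budget} there is a regular point, so some basis has at most $\theta$ vanishing coordinates. Move that basis to $\mathcal B_\infty$. For the resulting state, Theorem~\ref{thm:parabola} and \eqref{eq:S-z} give
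\[
 T_s(q)\ge q(q+1)-\theta-\Lambda_p\,q(q-1)=L(q).\qedhere
\]
\end{proof}

For $n=1$ the two-point state $\mathbf 1_{\{0\}}-\mathbf 1_{\{1\}}$ attains the bound, as in \cite{Li}: its parabolic sum $1-\omega^{a+b}$ has one zero on each fiber. For $n=2$ fix $\epsilon\in\F_q^\times$ with $\epsilon^p=-\epsilon$. Then $\epsilon^2$ is a nonsquare in $\F_p$.

\begin{lemma}[Two-line states]
\label{lem:two-line}
Let $q=p^2$ be odd and $s\in\F_p^\times$, and put
\[
 \psi_s=\mathbf 1_{\F_p}+\omega^{-s}\mathbf 1_{\epsilon\F_p}.
\]
If $\Tr a\ne0$, then $F_{\psi_s}(a,b)=0$ exactly when $N(b)=s\Tr a$. The state $\psi_s$ has support size $2p-1$ in $p+1$ bases and $p^2-p-1$ in the others. Hence $\mathcal S_q(\psi_s)=L(q)$.
\end{lemma}

\begin{proof}
With $A=\Tr a$,
\[
 F_{\psi_s}(a,b)=\sum_{y\in\F_p}\omega^{Ay^2+\Tr(b)y}+\omega^{-s}\sum_{y\in\F_p}\omega^{\epsilon^2Ay^2+\Tr(\epsilon b)y}.
\]
For $A\ne0$ the quadratic Gauss sums over $\F_p$ with coefficients $A$ and $\epsilon^2A$ are opposite. Also $\Tr(\epsilon b)=\epsilon(b-b^p)$. Completing the squares shows that $F_{\psi_s}(a,b)$ is a nonzero multiple of
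\[
 \omega^{-(b+b^p)^2/(4A)}-\omega^{-s-(b-b^p)^2/(4A)}.
\]
This vanishes exactly when $N(b)=sA$, that is, for $p+1$ values of $b$.

For $A=0$ the sum equals $p\,\mathbf 1_{\epsilon\F_p}(b)+p\,\omega^{-s}\mathbf 1_{\F_p}(b)$. As $1+\omega^{-s}\ne0$, this function has support size $2p-1$, and so does $\psi_s$. The total is
\[
 (p+1)(2p-1)+(p^2-p)(p^2-p-1)=p^4-2p^3+2p^2+2p-1=L(p^2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two-sided}]
The upper bound follows from \eqref{eq:main}, \eqref{eq:constants} and $\theta<q/(p-1)\le\Lambda_pq$. For the lower bound, take the extremizer over the subfield $\F_r$ given above. It has exactly $(r-1)/(p-1)$ vanishing coordinates in some basis. Moving that basis to $\mathcal B_\infty$ produces $\varphi\in\C^{\F_r}$ whose parabolic sum has $\Lambda_p\,r(r-1)$ zeros. Let $\psi$ be the extension of $\varphi$ by zero to $\F_q$. Then
\[
 F_\psi(a,b)=F_\varphi\bigl(\Tr_{\F_q/\F_r}a,\ \Tr_{\F_q/\F_r}b\bigr),
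\]
which has $(q/r)^2\Lambda_p\,r(r-1)=(1-1/r)\Lambda_p\,q^2$ zeros.
\end{proof}

\begin{remark}[Characteristic two]
\label{rem:two}
For $q=2^n$ the standard bases are built from the Galois ring $\mathrm{GR}(4,n)$ and its Teichm\"uller set $\mathcal T$ \cite{KR04}. The parabolic sum is replaced by $\sum_{x\in\mathcal T}\psi(x)i^{\Tr(ux)}$, $u\in\mathrm{GR}(4,n)$. Here $\Lambda_2=1/2$, so Lemma~\ref{lem:design} implies \eqref{eq:main} and the upper bound of Theorem~\ref{thm:two-sided}. For $r=2$ the sum for the state $(1,1)$ has one zero. For $r=4$ the state $(-1,1,1,1)$ gives $-1+X+Y+Z$, where $(X,Y,Z)$ runs through the triples of fourth roots of unity with product $1$. This vanishes at the six permutations of $(1,i,-i)$. Both counts equal $\Lambda_2\,r(r-1)$, and extension by zero gives the lower bound as before.
\end{remark}

In prime dimension the fiber bound also settles the problem for part of the complete set. The cases $m=2$ and $m=p+1$ below are the theorems of Tao and Li. For $m=3$ the result is $2p$, which improves the bound $3(p+1)/2$ of \cite{FW}.

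\begin{theorem}[Subfamilies in prime dimension]
\label{thm:subfamilies}
Let $q=p\ge5$ and let $J\subset\F_p\cup\{\infty\}$ have $m\ge2$ elements. Then
\[
 \min_{\psi\ne0}\sum_{j\in J}|\supp_{\mathcal B_j}(\psi)|=(m-1)(p-1)+2.
\]
\end{theorem}

\begin{proof}
The value is attained by moving a member of $J$ to $\infty$ and taking the two-point state. The lower bound for $m=p+1$ is \eqref{eq:main}. If $m\le p$, we may assume that $\infty\notin J$ and, by Lemma~\ref{lem:cyclotomic}, that $\psi$ is normalized. By Lemma~\ref{lem:fiber-bound} and \eqref{eq:budget}, the number of vanishing coordinates in these $m$ bases is at most $m\sigma+2(h-\sigma)\le p+m-3$. Subtract this from $mp$.
\end{proof}

\section{Rigidity of equality}
\label{sec:rigidity}

From now on $p\ge5$ and $n\ge2$. We use two elementary facts. First, a nonzero polynomial over $\F_q$ with zero derivative is a $p$th power, so its root multiplicities are divisible by $p$. Second, suppose that a polynomial of degree less than $q$ in each variable takes only values in $\F_p$ at points over $\F_q$. Then it equals its $p$th power as a function, so its set of exponents is invariant under simultaneous cyclic rotation of the digits.

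\begin{theorem}[Rigidity]
\label{thm:rigidity}
Suppose that $\mathcal S_q(\psi)=L(q)$ and $z_\infty\le\theta$. Then $z_\infty=\theta$. After scaling and a displacement, $\psi$ is normalized and has reduction
\[
 Q(a,b)=\kappa\,\rho(a)^{h-1}\bigl(b^\theta-\rho(a)\bigr),\qquad\kappa\ne0.
\]
Here $\rho$ has degree $\theta$, has $\theta$ distinct roots in $\F_q$, maps $\F_q$ into $\F_p$, and has all its exponents in $\mathcal E$. If $\rho(\alpha)=0$, then $z_\alpha=\theta+(p-3)p^{n-1}$. Otherwise the zeros of $F_\psi(\alpha,\cdot)$ are the $\theta$ solutions of $N(b)=\rho(\alpha)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:cyclotomic} we may scale $\psi$ to be normalized. Theorem~\ref{thm:zero} and \eqref{eq:S-z} give $z_\infty=\theta$ and \eqref{eq:equality}.

\medskip\noindent\textbf{Step 1: a common factor.}
Put $C=C_\theta\ne0$. By \eqref{eq:Q} and \eqref{eq:equality}, $C$ is a constant multiple of $\prod_\alpha(a-\alpha)^{m_\alpha}$. Hence
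\[
 C_v=Cg_v,\qquad g_v\in\F_q[a],\qquad\deg g_v\le\theta-v.
\]
Since $z_\alpha<q$ and $\theta>p^{n-1}$, \eqref{eq:equality} forces $m_\alpha\le h-1$. Therefore $\theta\le t\le(h-1)\theta$, and there are more than $(h+1)\theta$ regular points.

A displacement replaces $Q$ by $Q(a,b+y-2ax_0)$, because $\chi\equiv1\pmod\pi$ and $Q$ has total degree less than $q$. As $\theta\equiv1\pmod p$, this adds $y-2ax_0$ to $g_{\theta-1}$, which has degree at most one. We may thus assume $C_{\theta-1}=0$.

\medskip\noindent\textbf{Step 2: a differential equation on regular fibers.}
Fix a regular $\alpha$. Write $P=Q(\alpha,\cdot)$ and $R=(\partial_aQ)(\alpha,\cdot)$. Their exponents lie in $\mathcal E$, so $P''=R''=0$. Since $z_\alpha=\theta=\deg P$, the polynomial $P$ has distinct roots, and these are exactly the zeros of $F_\psi(\alpha,\cdot)$. Lemma~\ref{lem:jets} gives $P_1=PH$ with $\deg H\le2p^{n-1}<2\theta$. By \eqref{eq:heat},
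\begin{equation}
 R=PH''+2P'H',\qquad R'=PH'''+3P'H'',\qquad0=PH''''+4P'H'''.
 \label{eq:derivatives}
\end{equation}
We claim that $H'''=0$. The last identity gives $(P^4H''')'=0$, so $P^{p-4}$ divides $H'''$. For $p\ge7$ the claim follows by comparing degrees.

For $p=5$ we have $h=2$, so $C$ is squarefree of degree $\theta$. If $v_0=1$, admissibility gives $C_v''=0$; in particular $C''=0$. Thus $Cg_v''+2C'g_v'=0$, so $C\mid g_v'$ and $g_v'=0$. Only the terms with $v_0=1$ contribute to $P'$ and $R'$, so $R'=(C'(\alpha)/C(\alpha))P'$. The middle identity in \eqref{eq:derivatives} now shows that $P'\mid H'''$, as $P$ and $P'$ are coprime. So $PP'$, which has degree $2\theta-1$, divides $H'''$. This proves the claim.

Since $\deg P'=\theta-1$ and $\deg R\le\theta$, the middle identity shows that $H''$ is a constant $\xi$. The first then shows that $\deg H'\le1$. So $H'=\xi b+\eta$ and
\[
 R=\xi P+2(\xi b+\eta)P'.
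\]
The coefficient of $b^\theta$ gives $C'(\alpha)=3\xi C(\alpha)$. The coefficient of $b^{\theta-1}$ gives $\eta=0$. For every $v\in\mathcal E$ with $v_0=0$, the coefficient of $b^v$ then gives $C_v'(\alpha)=\xi C_v(\alpha)$. Eliminating $\xi$, we find that
\begin{equation}
 2C'g_v+3Cg_v'=0\qquad(v_0=0)
 \label{eq:ode}
\end{equation}
at every regular point. The left side has degree less than $h\theta$, so \eqref{eq:ode} is a polynomial identity.

\medskip\noindent\textbf{Step 3: solving the equation.}
Suppose that $v_0=0$ and $g_v\ne0$. By \eqref{eq:ode}, $(C^2g_v^3)'=0$, so
\[
 2m_\alpha+3\operatorname{ord}_\alpha g_v\equiv0\pmod p.
\]
At an exceptional point $0<2m_\alpha<p$, and hence $g_v(\alpha)=0$. Therefore
\begin{equation}
 \theta\le t\le\deg g_v\le\theta-v,
 \label{eq:squeeze}
\end{equation}
which forces $v=0$. Now $Q$ is $\F_p$-valued, and every $v\in\mathcal E\setminus\{0,\theta\}$ has a nonzero rotation with lowest digit $0$. So $C_v=0$ for all such $v$.

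Put $\rho=-g_0$, so that $Q=C(a)(b^\theta-\rho(a))$. We have $\rho\ne0$, because $P$ has distinct roots. By \eqref{eq:squeeze}, $t=\deg\rho=\theta$, and the roots of $\rho$ are the exceptional points. Their multiplicities $m_\alpha$ sum to $(h-1)\theta$, so each equals $h-1$. Hence $C=\kappa\rho^{h-1}$, and the assertions about zeros follow. At a regular point $\rho(\alpha)$ is a norm, so $\rho$ is $\F_p$-valued. If an exponent of $\rho$ had a digit at least $2$, some rotation of it would be at least $2p^{n-1}>\theta=\deg\rho$. Thus all exponents lie in $\mathcal E$.
\end{proof}

For $n\ge3$ this form of $Q$ is incompatible with the next jet.

\begin{corollary}[Strict inequality for higher powers]
\label{cor:strict}
If $p\ge5$ and $n\ge3$, then $T_s(q)>L(q)$.
\end{corollary}

\begin{proof}
Otherwise take an extremizer, move a basis with at most $\theta$ vanishing coordinates to $\mathcal B_\infty$, and apply Theorem~\ref{thm:rigidity}. For regular $\alpha$, the polynomial $P_2$ of Lemma~\ref{lem:jets} is divisible by $b^\theta-\rho(\alpha)$. Since $2+2p<\theta$, we may examine the coefficient of $b^{2+2p}$ in the remainder. It comes from the exponents $2u+v=2+2p+k\theta$ with $0\le k\le p-2$.

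For $k\le p-3$ the digits are $(k+2,k+2,k,\dots,k)$, so $\wt(u)=2+n\lfloor k/2\rfloor$. Only $k=0$ and $k=1$ can contribute; they have $u=p+1$, and $v=0$ and $v=\theta$ respectively. For $k=p-2$ the digits begin $(0,1,p-1)$. Then $\wt(u)\ge2$ and $C_v=0$, so there is no contribution. By \eqref{eq:fiber},
\[
 \tfrac14C_0^{[p+1]}+\tfrac1{36}\,\rho\,C_\theta^{[p+1]}=0,
 \qquad\text{that is,}\qquad
 9(\rho^h)^{[p+1]}=\rho\,(\rho^{h-1})^{[p+1]}
\]
at $\alpha$. The exponents of $\rho(\alpha+a)$ lie in $\mathcal E$, so for $1\le e<p$,
\[
 (\rho^e)^{[p+1]}=e\rho^{e-1}\rho^{[p+1]}+e(e-1)\rho^{e-2}\rho'\rho^{[p]}.
\]
Put $X=\rho\,\rho^{[p+1]}$ and $Y=\rho'\rho^{[p]}$. Since $h=-\frac12$ in $\F_p$, the relation reads
\[
 9\bigl(-\tfrac12X+\tfrac34Y\bigr)=-\tfrac32X+\tfrac{15}4Y.
\]
So $X=Y$ at every regular point. Both have degree less than $2\theta$, so $X=Y$ identically. As $\rho$ is squarefree, it follows that $\rho\mid\rho^{[p]}$. But $\binom\theta p\equiv1\pmod p$, so $\rho^{[p]}$ is nonzero of degree $\theta-p$. This is a contradiction.
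\end{proof}

\section{Classification and enumeration of extremizers}
\label{sec:classification}

In this section $q=p^2$ with $p\ge5$, so $\theta=p+1$ and $\mathcal E=\{0,1,p,p+1\}$. We first show that the circles of zeros determine the state.

\begin{lemma}[Uniqueness]
\label{lem:unique}
Let $\beta\in\F_q^\times$, let $\ell(a)=\beta a+\beta^pa^p$, and let $\Sigma\subset\F_p^\times$ have $p-2$ elements. The space
\[
 V(\beta,\Sigma)=\{\psi:\ F_\psi(a,b)=0\text{ whenever }N(b)=\ell(a)\in\Sigma\}
\]
has dimension at most one.
\end{lemma}

\begin{proof}
The equations are defined over $\Q(\omega)$, so we may compute the dimension over $K$. The map $\psi\mapsto F_\psi$ is injective, and it sends the integral solutions onto a direct summand of $\mathcal O^{q^2}$. Their reductions therefore form an $\F_q$-space of the same dimension as $V(\beta,\Sigma)$.

Let $\psi$ be an integral solution and put $C=C_{p+1}$. There are $p(p-2)>h\theta$ points $\alpha$ with $\ell(\alpha)\in\Sigma$. At each of them $b^{p+1}-\ell(\alpha)$ divides $P_0$ and $P_1$. The condition on $P_0$ gives
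\[
 C_1=C_p=0,\qquad C_0=-C\ell
\]
at these points, hence identically, as the degrees are at most $h\theta$.

The exponents below $q$ that are congruent to $2$ modulo $p+1$ have digits $(k+2,k)$ with $0\le k\le p-3$, or $(0,p-1)$. Only $(2,0)$ and $(3,1)$ have $\wt(u)\le1$. So the condition on $P_1$ gives $\frac12C_0'+\frac16\ell C'=0$, again identically. Equivalently, $2C'\ell+3C\ell'=0$.

If $C\ne0$, then $C^2\ell^3$ is a $p$th power. As $\ell$ has $p$ simple roots, the multiplicity of $C$ is congruent to $h-1$ modulo $p$ at those roots and to $0$ elsewhere. Thus $C/\ell^{h-1}$ is a $p$th power of a polynomial. Its degree is at most $h-1$, so it is constant. Every reduction is therefore a multiple of $\ell^{h-1}(b^{p+1}-\ell)$.
\end{proof}

\begin{theorem}[Classification in dimension $p^2$]
\label{thm:classification}
Every extremizer has support size $2p-1$ in exactly $p+1$ of the standard bases and $p^2-p-1$ in the others. The extremizers with computational support size $2p-1$ are the nonzero multiples of
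\begin{equation}
 x\longmapsto\chi(\alpha x^2+yx)\,\psi_s(\lambda x+x_0),
 \qquad\alpha,y,x_0\in\F_q,\quad\lambda\in\F_q^\times,\quad s\in\F_p^\times.
 \label{eq:family}
\end{equation}
\end{theorem}

\begin{proof}
The first assertion follows from Theorem~\ref{thm:rigidity} after a change of computational basis. The states \eqref{eq:family} are extremal by Lemma~\ref{lem:two-line}.

Conversely, let $\psi$ be extremal with computational support size $2p-1$. Up to scalars, the family \eqref{eq:family} is invariant under chirps, displacements and dilations, so we may apply these freely. After a chirp, $z_0(\psi)=\theta$. Then $z_\infty(\widehat\psi)=\theta$, and Theorem~\ref{thm:rigidity} applies to $\widehat\psi$. A displacement of $\widehat\psi$ is, up to a scalar, the Fourier transform of a displacement of $\psi$. We may therefore assume that $F_{\widehat\psi}(a,b)=0$ whenever $N(b)=\rho(a)\ne0$.

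Since $z_0(\widehat\psi)=z_\infty(\psi)\ne\theta$, the point $0$ is a simple root of $\rho$. The properties of $\rho$ then give
\[
 \rho(a)=4eN(a)-\Tr(\beta^pa)\qquad\text{for some }e\in\F_p^\times,\ \beta\in\F_q^\times.
\]
Under $(a,b)\mapsto(-1/(4a),-b/(2a))$, the equation $N(b)=\rho(a)$ becomes $N(b)=e+\Tr(\beta a)$. So $F_\psi(a,b)=0$ whenever $N(b)=e+\Tr(\beta a)$ lies in $\Sigma:=\F_p^\times\setminus\{e\}$. After another chirp, $\psi\in V(\beta,\Sigma)$.

This space is invariant under multiplication by $\chi(\epsilon x^2/\beta)$, because $\Tr\epsilon=0$. By Lemma~\ref{lem:unique}, $\psi$ is an eigenvector of this operator. Hence the binary quadratic form $\Tr(\epsilon x^2/\beta)$ over $\F_p$ is constant on the $2p-1$ support points of $\psi$. A level set of an anisotropic binary form has at most $p+1$ points, so the form vanishes at some $x\ne0$. This means $x^2/\beta\in\F_p^\times$. Every element of $\F_p$ is a square in $\F_q$, so $\beta=\lambda^2$ for some $\lambda\in\F_q^\times$.

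Put $s=N(\lambda)$. The dilated state $\psi(\lambda x)$ lies in $V(s,s\Sigma)$, and so does $\psi_s$ by Lemma~\ref{lem:two-line}. By Lemma~\ref{lem:unique} the two are proportional.
\end{proof}

\begin{corollary}[Enumeration]
\label{cor:count}
For $p\ge5$ there are exactly $p^5(p-1)(p^2+1)/2$ extremizing rays in dimension $p^2$.
\end{corollary}

\begin{proof}
The support of \eqref{eq:family} is a union of two affine $\F_p$-lines whose directions are exchanged by multiplication by $\epsilon$. There are $p^2(p+1)/2$ such sets, and translations and dilations permute them transitively.

Consider the support $\F_p\cup\epsilon\F_p$. It forces $x_0=0$ and $\lambda\in\F_p^\times\cup\epsilon\F_p^\times$, so $\psi_s(\lambda x)$ is proportional to $\psi_{\pm s}(x)$. On this support $x^2\in\F_p$, and the rays are those of
\[
 \omega^{Ax^2}\chi(yx)\psi_s(x),\qquad(A,y,s)\in\F_p\times\F_q\times\F_p^\times.
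\]
These $p^3(p-1)$ rays are distinct. Indeed, ratios of values on $\F_p^\times$ determine $A$ and $\Tr y$, ratios on $\epsilon\F_p^\times$ determine $\Tr(\epsilon y)$, and one ratio between the two lines then determines $s$.

Thus $p^5(p^2-1)/2$ extremizing rays have support size $2p-1$ in any given basis. There are $p^2+1$ bases, and each ray is counted $p+1$ times.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusion}
\label{sec:conclusion}

One inequality covers the total-support problem in all prime-power dimensions. For odd $p$ it is attained by two-point states in dimension $p$ and by two-line states in dimension $p^2$. Extending these states from a subfield shows that it gives the largest number of impossible outcomes to within a factor $1-1/p$ in general, and $1-1/p^2$ in square dimensions. For $p\ge5$ and $n\ge3$ the second jet excludes equality, and the exact value of $T_s(p^n)$ within the interval given by Theorem~\ref{thm:two-sided} remains open.

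\end{document}
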